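# Cubic Planar Graphs Can Be Drawn on Few Lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every 3-connected cubic planar graph with $n$ vertices has a planar straight-line drawing with its vertices on $O(n^{1/3})$ lines. This matches a lower bound of Eppstein, so the smallest such graphs that cannot be drawn on $\ell$ lines have $\Theta(\ell^3)$ vertices. A single set of lines, with three slopes, serves for all of these graphs. With no connectivity assumption, every planar graph of maximum degree three can be drawn on $O(n^{1/3}\log^5 n)$ lines.

## 1 Introduction

A graph is *drawn on $\ell$ lines* if it is drawn with straight edges and no crossings, and its vertices all lie on some $\ell$ lines. The least such $\ell$ is the weak line cover number of Chaplick et al. [5]. Two lines suffice for trees, outerplanar graphs, and grids [2, 5], and Firman et al. [11] conjectured that they suffice for all cubic planar graphs. Other results on this parameter include the following:

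- Some $n$-vertex maximal planar graphs need $\Omega(n^{0.01})$ lines [5, 13].
- Eppstein [8] refuted the conjecture of Firman et al. by constructing 3-connected cubic planar graphs with $O(\ell^3)$ vertices that cannot be drawn on $\ell$ lines. He left open whether this size is optimal.
- Deciding whether two lines suffice is NP-hard [4].
- Felsner [9] proved that $n$-vertex 4-connected triangulations, and hence their subgraphs, can be drawn on $\sqrt{2n}$ lines. This is the closest earlier upper bound that we know.
- Every 3-connected cubic planar graph has a drawing with $n/4$ vertices on one line [6], but this does not bound the number of lines needed for the other vertices.

These results leave a polynomial gap for cubic graphs, between $n^{1/3}$ and $n^{1/2}$. We close it by showing that Eppstein's construction is optimal.

**Theorem 1.** *For every $n$ there is a set of $O(n^{1/3})$ lines, with three distinct slopes, on which every 3-connected cubic planar graph with at most $n$ vertices can be drawn.*

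Together with the lower bound of [8], this gives:

**Corollary 2.** *The smallest 3-connected cubic planar graphs that cannot be drawn on $\ell$ lines have $\Theta(\ell^3)$ vertices.*

The exponent does not depend on connectivity. By a second construction, which loses a polylogarithmic factor and may change the embedding, we prove:

**Theorem 3.** *Every $n$-vertex planar graph of maximum degree three can be drawn on $O(n^{1/3}\log^5 n)$ lines.*

We borrow several ideas. Rapidly growing $y$-coordinates are used for universal point sets by Bannister et al. [1], and by Felsner et al. [10], who apply them to two-page book embeddings of subcubic graphs. Their book embeddings constrain only the later endpoint of each edge, whereas we need control of both endpoints. Describing a drawing by a curve that crosses each edge at most once, and prescribing the crossing points, follows work on collinear sets [6, 7]. Our separators come from the canonical ordering of Kant and He [12], and bridges are handled by heavy path decomposition [15].

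## 2 Three-connected cubic graphs

### 2.1 Overview

We order the vertices from left to right as in a two-page book embedding, and choose their heights so that each edge passes above or below the vertices between its ends. Edges of length at most $m$ can be handled by $m$ horizontal lines. A nested family of longer edges can be drawn as chords of a V-shape formed by two crossing lines. About $n/m$ such shapes are needed, and $O(\sqrt{n/m})$ lines have enough crossings to provide them. The two costs balance at $m=n^{1/3}$.

The difficulty is that both ends of an edge must lie on its V-shape, so a vertex should not have long edges on both pages. We come close enough to this by putting a family of induced paths below the spine and all other vertices above it. The paths are chosen to be separators in the dual graph.

### 2.2 Drawing a page on few lines

Give the vertices of a graph distinct $x$-coordinates. The *length* of an edge is the length of its $x$-interval, and the edge *covers* the vertices whose $x$-coordinates are interior to that interval. A set of edges is a *page* if any two of their intervals are nested or have disjoint interiors.

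**Lemma 4.** *Suppose that the edges are partitioned into a top page and a bottom page. If each top edge passes strictly above the vertices that it covers, and each bottom edge strictly below, then the straight-line drawing is planar.*

*Proof.* No edge passes through a vertex. Suppose that the intervals of two edges overlap in an interval $J$ of positive length. Each end of $J$ is either a shared vertex or an endpoint of one edge covered by the other, and at most one end is a shared vertex. At ends of the second kind the edges are strictly separated, always in the same order. If their pages differ, the top edge is higher. Otherwise the outer edge is higher on the top page and lower on the bottom page. By linearity the edges meet at most in a shared vertex. ∎

**Lemma 5.** *Let $L,g\ge1$, let $y_0$ be real, and let $\eta>0$ be sufficiently small. There is a set of $O(\sqrt{L/g}+1)$ lines of slopes $\pm\eta$, within $1/4$ of height $y_0$ for $0\le x\le L$, such that for every multiple $c$ of $g$ in $[0,L]$ two of the lines cross at $x=c$.*

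*Proof.* Let $s=\lfloor\sqrt{L/g}\rfloor+1$. For $0\le i,j<s$, take the lines $y=y_0+\eta(x-2gi)$ and $y=y_0-\eta(x-2gsj)$. They cross at $x=g(i+sj)$. ∎

We call the maximum of two such linear functions a *vee*, and $c$ its *bend*. A chord of a vee that has the bend interior to its interval lies strictly above the vee between its ends.

**Lemma 6.** *For every $L\ge1$ there is a set of $O(L^{1/3})$ lines with the following property. Take any page whose vertices have $x$-coordinates in $[0,L]$, pairwise differing by at least $1$. Then its vertices can be placed on these lines, at heights in $[0,1]$, so that every edge passes strictly above the vertices that it covers.*

*Proof.* Let $m=\lceil L^{1/3}\rceil$. We assign a function $F_e$ to each edge $e$. If $e$ has length $\lambda\le m$, let $F_e$ be the constant $\lceil\lambda\rceil$.

Otherwise $e$ has *class* $j$, where $2^j<\lambda\le 2^{j+1}$. The edges of class $j$ nested in $e$, including $e$, form a chain, because two with disjoint interiors would not fit. Let $c$ be the least multiple of $2^j$ interior to the innermost of them. Let $F_e$ be the vee with bend $c$ given by Lemma 5 for $g=2^j$ and $y_0=m+1+j$. Nested edges of the same class receive the same vee.

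Place each vertex $v$ at height $\max_{e\ni v}F_e(x(v))$, or at height $0$ if it has no edges. Suppose that $e$ covers $w$. Every edge $e'$ at $w$ is nested in $e$ and is shorter by at least $1$. So either $F_{e'}<F_e$ throughout $[0,L]$, or the two functions are the same vee. Both ends of $e$ are on or above the graph of $F_e$, so in either case $e$ passes strictly above $w$.

The number of lines is
$$m+1+\sum_{m/2<2^j<L}O\bigl(\sqrt{L/2^j}+1\bigr)=O(L^{1/3}).$$
Finally, rescale the heights into $[0,1]$. ∎

### 2.3 Cacti in the dual graph

Let $G$ be a 2-connected plane graph of maximum degree three, with dual $T$. We call the vertices of $T$ *nodes*; they are the faces of $G$. The multigraph $T$ is loopless and 2-connected. Its faces, which are the vertices of $G$, are triangles or digons.

A *cactus* is a sequence of cycles $C_0,C_1,\dots$ in $T$ in which each later cycle meets the earlier ones in exactly one node, its *root*. We require its two edges at the root to be rotationally consecutive among the edges of the cactus. Nodes on the cycles are *visited*. Each is *owned* by the first cycle through it, and a cycle is a *child* of the owner of its root.

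The *tour* of the cactus follows $C_0$. Whenever it arrives at a node $x$ owned by the cycle $C$ that it is following, it recursively tours the children rooted at $x$, and then continues along $C$. It takes first the children on one side of $C$ and then those on the other; either side may come first. On each side it uses their edges at $x$ in rotational order, starting from the edge of arrival.

All but at most one of the transitions at $x$ join rotationally consecutive cactus edges. So the tour can be drawn as a simple closed curve $\gamma$ that crosses each edge of $G$ dual to a cactus edge once, and crosses no other edge. A cycle and its descendants occupy an interval of $\gamma$.

We build cacti one cycle at a time. A *cluster* is a component, with at least two nodes, of the graph induced by the unvisited nodes. Each new cycle will be *built in* a cluster $K$, meaning that all its nodes except the root belong to $K$. Its descendants are then built in clusters contained in $K$, because the root of a child is adjacent to a node that was still unvisited. We stop when no clusters remain. At that point every vertex of $G$ lies on a visited face.

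A *block* of a cluster is a maximal 2-connected subgraph or a bridge. Its *outer* face is the one containing the cactus. A cycle in a cluster *encloses* the side that does not contain the cactus.

**Lemma 7.** *(a) Every inner face of a block $D$ of a cluster is a face of $T$. Every outer edge $pq$ of $D$ lies in a triangle $xpq$ of $T$ with $x$ visited.*

*(b) Every cluster $K$ has a block $D$ such that each component of $K-V(D)$ has at most $|K|/2$ nodes.*

*Proof.* Anything inside an inner face of $D$ is unvisited and, since $T$ is 2-connected, would belong to $D$. The face of $T$ on the outer side of $pq$ has a visited node, because otherwise its boundary would belong to $D$ and it would be an inner face.

For (b), choose $D$ to minimize the largest component of $K-V(D)$. If that component had more than $|K|/2$ nodes, the block containing an edge from $D$ into it would be a better choice. ∎

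We call a block as in (b) *central*. Each component of $K-V(D)$ is attached to a single node of $D$. Give each node of $D$ a *weight* equal to one plus the sizes of the components attached to it, so that the total weight is $|K|$.

Suppose that $h\ge|K|/2$ and that we visit a set $Z$ of nodes for which every component of $D-Z$ has weight at most $h$. Then every cluster remaining in $K$ has at most $h$ nodes.

### 2.4 Separating strips

For the rest of this section $G$ is cubic and 3-connected, so $T$ is a simple triangulation.

A *strip* is a polygon bounded by a cycle of $T$, with no interior nodes, whose triangles $t_1,\dots,t_k$ form a path under adjacency along edges. Its root is a node belonging only to $t_1$. A strip *can be added* if its root is its only visited node; adding it means appending its boundary to the cactus.

**Lemma 8.** *For every node $z$ of a 2-connected block $D$ of a cluster, some strip containing $z$ can be added.*

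*Proof.* Take an outer edge $pq$ and a triangle $xpq$ as in Lemma 7. If $z\in\{p,q\}$, this triangle suffices. Otherwise choose a cycle of $D$ through $pq$ and $z$ that encloses as few faces as possible. It consists of $pq$ and two paths ending at $z$.

By minimality, no path through the enclosed region has both ends on the same one of these two paths. A component of enclosed nodes would have three neighbors on the cycle and would provide such a path, so there are no enclosed nodes. Every enclosed chord joins the two paths. The enclosed triangles therefore form a path starting at $pq$, to which we prepend $xpq$. ∎

We use the following theorem of Kant and He [12], in the formulation of Biedl and Derka [3]. A single edge counts as 2-connected here, and the case of $K_4$ is immediate.

**Lemma 9.** *Let $H$ be $K_4$ or a 4-connected triangulation, and fix a face. The nodes of $H$ can be ordered $v_1,\dots,v_N$ so that this face is $v_1v_2v_N$, with $v_N$ any prescribed one of its nodes, and every prefix and suffix with at least two nodes induces a 2-connected graph.*

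In particular, $v_i$ has two earlier neighbors when $i\ge3$, and two later neighbors when $i\le N-2$.

**Lemma 10.** *Let $D$ be a central block of a cluster $K$, and let $h\ge|K|/2$. If no 3-cycle of $D$ encloses more than $h$ nodes, then one strip can be added so that every cluster remaining in $K$ has at most $h$ nodes.*

*Proof.* If $D$ is a single edge, use a triangle from Lemma 7. Otherwise put a new node $\infty$ of weight zero in the outer face of $D$ and join it to all outer nodes, giving a triangulation $D^+$.

While a separating triangle remains, delete the nodes on one of its sides. If it passes through $\infty$, choose the side of smaller weight in $D^+$; otherwise choose the side not containing $\infty$. We end with a triangulation $H$ that contains $\infty$ and is either $K_4$ or 4-connected. The nodes of $D$ interior to any one face of $H$ have total weight at most $h$.

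*Choosing a separator.* Order $H$ as in Lemma 9, with $v_N=\infty$. For $2\le k\le N-2$, let $P_k=\{v_1,\dots,v_k\}$ and $Q_k=\{v_{k+1},\dots,v_N\}$. Let $Z_k$ be the set of endpoints of the edges of $H$ between $P_k$ and $Q_k\setminus\{\infty\}$.

Call the nodes of $P_k\setminus Z_k$ *left*, and those of $Q_k\setminus(Z_k\cup\{\infty\})$ *right*. Let $X_k$ consist of the left nodes and the nodes interior to faces of $H$ incident to a left node. Define $Y_k$ in the same way from the right nodes. No left node is adjacent to a right node. Hence each component of $D-Z_k$ lies in $X_k$, in $Y_k$, or in the interior of one face of $H$.

The sets $X_2$ and $Y_{N-2}$ are empty. Take the largest $k$ for which $X_k$ has weight at most $h$. If $k<N-2$, then $v_{k+1}$ has a later neighbor other than $\infty$, and so belongs to $Z_{k+1}$. Thus the left nodes for $k+1$ lie in $P_k$, while the right nodes for $k$ have no neighbor in $P_k$. It follows that $X_{k+1}$ and $Y_k$ are disjoint, so $Y_k$ has weight less than $h$. In every case, it suffices to find a strip containing $Z_k$.

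*Finding the strip.* The faces of $H$ that meet both $P_k$ and $Q_k$ form a cyclic sequence, in which consecutive faces share an edge between the two sets. Along this sequence, the nodes of $P_k$ trace a face boundary of $H[P_k]$, and those of $Q_k$ trace a face boundary of $H[Q_k]$. By 2-connectivity, each boundary is a simple cycle or an edge traversed twice.

The faces containing $\infty$ are therefore consecutive. Remove them from the sequence. One of them is $v_1v_2\infty$, so what is left of each boundary is a simple path. The remaining faces $\tau_1,\dots,\tau_s$ contain all of $Z_k$, and each after the first has a node belonging to none of its predecessors. Let $\tau_0$ be the removed face preceding $\tau_1$.

For $i\ge1$, the sequence enters and leaves $\tau_i$ through two edges with a common node. Regard $\tau_0$ as entered through an edge at $\infty$. Replace each $\tau_i$ by the fan of triangles of $D^+$ inside it around this common node. The additional nodes are interior to $\tau_i$ and distinct.

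The result is a strip in $D^+$ in which only the first triangle contains $\infty$. That triangle is $\infty pq$ for an outer edge $pq$ of $D$. Replace it by the triangle $xpq$ from Lemma 7. ∎

**Corollary 11.** *In any cluster $K$, at most two strips can be added so that every cluster remaining in $K$ has at most $|K|/2$ nodes.*

*Proof.* Let $h=|K|/2$. The 3-cycles of $K$ that enclose more than $h$ nodes are nested, because they cannot cross and their interiors intersect. If there are any, use Lemma 8 to add a strip through a node of the innermost one. Its root is outside all of them, so it visits a node of each. At most one cluster with more than $h$ nodes remains, and Lemma 10 applies to it. ∎

### 2.5 The main result

*Proof of Theorem 1.* Start with one triangle $S_0$ as the first strip. Apply Corollary 11 to clusters until none remain, and call each application a *round*. We use the terms child and descendant for strips as for their boundaries.

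Let $B$ be the set of vertices of $G$ that are triangles of strips, and let $A$ be the other vertices. The tour $\gamma$ crosses exactly the edges between $A$ and $B$.

*The book embedding.* All children rooted at a node lie outside the strip that owns it, and so on one side of its boundary. Therefore, if a vertex of $A$ has two crossed edges, $\gamma$ crosses them consecutively. It cannot have three, since these would be the only crossings of $\gamma$, and $T$ would have only three nodes.

Move each vertex of $A$ onto $\gamma$: between its two crossings, next to its only crossing, or, if it has none, along an arc in a visited face. Pull its crossed edges with it to the $B$ side of $\gamma$. Then move each vertex of $B$ along its first crossed edge to the point where that edge crossed $\gamma$. Cut $\gamma$ immediately before the vertex $S_0$. This gives a vertex order in which the edges within $A$ form a top page, and all other edges form a bottom page.

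Let $S\ne S_0$ be a strip with triangles $t_1,\dots,t_k$. The tour goes out along one side of $S$ and returns along the other. So the vertices of $S$ occur in the following order: $t_1$, some of $t_2,\dots,t_{k-1}$ by increasing index, $t_k$, and the rest by decreasing index.

No vertex lies between a crossing and the endpoint in $A$ of the crossed edge, except possibly across the cut at $S_0$. Each of $t_2,\dots,t_{k-1}$ has one crossed edge, and the two crossed edges of $t_k$ (for $k\ge2$) are consecutive on the boundary of $S$. Consequently:

1. If an edge has an end in $S$, the vertices of $B$ that it covers belong to $S$ or its descendants.
2. For $i\ge2$, an edge from $t_i$ to $A$ covers no vertex of $S$.
3. For $i\ge2$, the edge $t_it_{i+1}$ covers vertices of $S$ only if it spans the space immediately after $t_k$. The covered vertices of $S$ then have indices greater than $i+1$.

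*The $x$-coordinates.* Let $m=\lceil n^{1/3}\rceil$. A round on a cluster $K$ is *small* if $|K|\le m$. Otherwise it and its strips have *rank* $r=\lfloor\log_2|K|\rfloor$. Clusters of rounds with the same rank are disjoint, so there are at most $2n/2^r$ strips of rank $r$.

Let $g_r=\lceil\sqrt{m2^r}\rceil$. Assign increasing integer $x$-coordinates to the vertices. After the vertex $t_k$ of each strip of rank $r$, leave enough space to contain a multiple of $g_r$ in its interior. The extra space totals
$$\sum_{2^r>m/2}O(ng_r/2^r)=O(n).$$
All coordinates thus lie in $[0,L]$, for some $L=O(n)$ depending only on $n$.

*The $y$-coordinates.* Place $A$ at heights in $[0,1]$ by Lemma 6. Place $B$ below the $x$-axis on *levels* $1,2,\dots$, where level $j$ has depth within $1/4$ of $Y_j=(4L)^j$.

Over any covered vertex, a bottom edge with an end on level $j$ has depth at least
$$(Y_j-\tfrac14)/L-1>Y_{j-1}+\tfrac14 .$$
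It therefore passes below all covered vertices of $A$, and all covered vertices on levels less than $j$.

We assign the levels as follows, from shallowest to deepest.

- Levels $1,\dots,m$ are horizontal lines for the small rounds. Each small round takes place within a maximal cluster of at most $m$ nodes. A strip with $k$ triangles visits $k+1$ new nodes, so at most $m$ triangles are chosen within this cluster. Number them in order of construction, each strip starting from its $t_1$, and put the $i$th on level $m+1-i$.
- Each rank $r$, in increasing order, receives four levels. The shallower two are for the second strips of its rounds, and the deeper two for the first strips. In each pair, the deeper level is a horizontal line holding the vertices $t_1$. The shallower level is a family of lines from Lemma 5 with $g=g_r$. The depths of $t_2,\dots,t_k$ are given by a vee of this family whose bend lies in the space after $t_k$.
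- The last level is a horizontal line for $S_0$.

A descendant of a strip of rank $r$ is either the second strip of the same round, or belongs to a round of smaller rank or a small round. Descendants of a strip from a small round are built later, within the same maximal cluster. In both cases descendants lie on shallower levels.

By properties 1–3, a bottom edge now has an end on a deeper level than every vertex of $B$ that it covers, with one exception. An edge $t_it_{i+1}$, with $i\ge2$, in a strip of rank $r$ may cover other vertices of that strip. But then it is a chord spanning the bend of their vee, and it passes strictly below them too. Top edges pass above all covered vertices of $B$, since those have negative height. By Lemma 4 the drawing is planar.

*The lines.* Their number is
$$O(L^{1/3})+m+\sum_{m/2<2^r\le n}O\Bigl(\sqrt{L/m}\,(m/2^r)^{1/4}+1\Bigr)=O(n^{1/3}).$$
They depend only on $n$. Using one sufficiently small $\eta$ throughout makes their slopes $0$ and $\pm\eta$. ∎

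## 3 Graphs of maximum degree three

Without 3-connectivity, a strip may be forced to enclose other parts of the graph. We therefore allow arbitrary cycles in the cactus, and use a more flexible geometric construction.

A *tour* of a plane graph is a simple closed curve $\gamma$, with a base point, that avoids the vertices, crosses each edge at most once, and meets some face at every vertex. The *feet* of a vertex are the points where $\gamma$ crosses its edges. The tour is *laminar* if no two vertices have four distinct feet that alternate around $\gamma$.

The *depth* of a point $y\in\gamma$ is the number of vertices with feet on both of the arcs between $y$ and the base point. The depth of the tour is the maximum over all points. A vertex *sees* a point of $\gamma$ if they are joined by an arc that meets the graph and $\gamma$ only at its ends. A vertex sees some point in each incident face that $\gamma$ meets.

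### 3.1 Finding a shallow tour

**Lemma 12.** *Let $H$ be a 2-connected plane graph of maximum degree three with at most $n$ vertices. Let $u,v$ be distinct vertices of degree two, either of which may be left unspecified. Then $H$ has a laminar tour of depth $O(\log n)$ in which, along disjoint arcs, $u$ sees the base point and $v$ sees a point of depth zero.*

*Proof.* We build a cactus in the dual $T$ of $H$. Up to two of its edges will be *special*. To *saturate* a new cycle, repeat the following step while possible: if a nonspecial edge of the cycle lies in a triangle whose third node is unvisited, replace it by the other two edges of that triangle.

*The first cycle.* If all specified vertices lie on a common face $f$, take any cycle $C_0$ through $f$ and saturate it. In this case put $f'=f$.

Otherwise the two faces at $u$ and the two at $v$ are four distinct nodes. Since $T$ is 2-connected, some cycle $C_0$ contains the dual of an edge at $u$ and the dual of an edge at $v$. Make these two edges special and saturate $C_0$.

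One face $f$ at $u$ has at least four vertices, for otherwise $H$ would be a triangle. The cycle $C_0$ splits the vertices of $f$ other than $u$ into two nonempty paths. Let $p$ be the neighbor of $u$ on a longest one. The duals of the two edges at $u$ are parallel, so we may take the special edge to be dual to $up$. Now $C_0$ splits $f$ into two parts with at least two vertices each. Choose $f'$ and $p'$ in the same way at $v$.

*Later cycles.* For a cluster $K$, take a central block $D$, an outer edge $st$, and a triangle $xst$ with $x$ visited. There is a sequence of $s$–$t$ paths that sweeps across $D$ one face at a time, starting with the edge $st$; it is obtained from a bipolar orientation [14].

Take the first path for which the nodes not yet reached have weight at most $|K|/2$. The nodes that it has left behind also have weight at most $|K|/2$, since they had all been reached by the preceding path. Close the path through $x$ and saturate the resulting cycle.

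This cycle is built in $K$ and halves it. Saturation can widen its angle at $x$, but the edges inside that angle then have both ends visited and are never used later. So we obtain a cactus, with $O(\log n)$ generations.

*Feet on different cycles.* Every edge of a new cycle has a previously unvisited end. By saturation, the feet of each vertex therefore all belong to one cycle, except possibly for $p$ and $p'$.

The vertex $p$ can acquire one foot from a later cycle, rooted at one of the two faces at $u$. At that node, tour the children on the side of $p$ first if the special edge is the edge of arrival, and last otherwise. This makes the two feet of $p$ consecutive on $\gamma$. Do the same for $p'$. These choices concern different nodes.

Choose the base point $z$ in $f$, seen by $u$. If the two feet of $p$ are joined within $f$, put $z$ on the transition between the children on the side of $p$ and the rest of the tour, at the end of those children away from the special edge. The vertex $u$ sees this transition, because it lies next to the special edge on the other side. Thus $z$ is not between the feet of $p$. Choose $z'$ in $f'$ similarly, seen by $v$ along a disjoint arc.

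*Laminarity and depth.* Two crossed edges of one vertex that belong to the same cycle are consecutive on that cycle. All crossings of any other cycle lie between two consecutive crossings of this one. Together with the treatment of $p$ and $p'$, this shows that the tour is laminar.

The points $z$ and $y$ can separate the crossings of a cycle only if it is on the path of the cactus from $C_0$ to $y$. They split each such cycle at two nodes at most, and at each node they separate the feet of at most two vertices. The depth is therefore $O(\log n)$.

Finally, $z$ and $z'$ can separate only feet on $C_0$. If $f=f'$, they separate none. Otherwise, a vertex with separated feet would by itself form one of the two parts of $f$ or $f'$, which we have excluded. So $z'$ has depth zero. ∎

**Lemma 13.** *Every $n$-vertex planar graph of maximum degree three has an embedding with a laminar tour of depth $O(\log^2 n)$.*

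*Proof.* Suppose first that the graph is connected. Deleting its bridges leaves *pieces*, each a single vertex or a 2-connected graph, which form a tree. Root this tree. At each piece, call a child with the most vertices in its subtree *heavy*. Any downward path passes through at most $\log_2 n$ other children.

For a 2-connected piece, apply Lemma 12 with $u$ the end of the bridge to its parent and $v$ the end of the bridge to its heavy child. For a single vertex, use a small circle beside it, on which all points have depth zero. In each piece, choose disjoint arcs from the ends of all its bridges to its tour, including the arcs given by Lemma 12.

We assemble the pieces from the bottom up. Redraw a child's subtree so that an interior point of the arc to its base point is at infinity. Shrink the drawing and insert it into the corresponding arc of the parent. The two arcs combine into a connection between the ends of the bridge and a connection between the two tours. Draw the bridge along the first, and join the tours by a thin band along the second.

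This inserts the child's whole tour at one point of the parent's tour. No vertex has feet on both, so the result is laminar. Depths within the child increase by the depth of the insertion point. That increase is zero for a heavy child and $O(\log n)$ otherwise, which gives the bound.

If the graph is disconnected, join the tours of its components at their base points in the same way, without bridges. ∎

### 3.2 Drawing from a tour

**Lemma 14.** *If an $n$-vertex plane graph has a laminar tour of depth at most $d$, where $d\ge2$, then it can be drawn on $O(n^{1/3}d^2\log d)$ lines.*

*Proof.* We first draw the graph on few horizontal lines, allowing horizontal edges to overlap, and then separate those edges using Lemma 6.

*Gaps and frames.* Give each vertex without feet a new neighbor of degree one, by an edge that follows an arc to $\gamma$ and crosses it. Number the crossed edges $e_1,\dots,e_k$ from the base point, so that $k=O(n)$. Call the two sides of $\gamma$ *upper* and *lower*.

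A *gap* is an interval $[i,j]$ such that $e_i$ and $e_j$ share a vertex, its *apex*, that has no crossed edge between them. It is upper or lower according to its apex. The graph is simple, so no interval is both. By laminarity, any two gaps are nested or have disjoint interiors, and gaps are nested at most $d$ deep.

A *frame* is either $[0,k+1]$ or a gap $[i,j]$ with $j>i+1$. Its *parts* are the maximal gaps properly contained in it, together with its remaining unit intervals, which we call *steps*.

The *home* of an upper vertex is the smallest upper gap having one of its feet in the interior, or $[0,k+1]$ if there is none. By laminarity the choice of foot does not matter. Homes of lower vertices are defined symmetrically.

*Coordinates.* Each frame will have parameters $\alpha,\beta\ge1$, giving it an upper level $y=1/\alpha$ and a lower level $y=-1/\beta$. The frame $[0,k+1]$ has $\alpha=\beta=1$. A lower gap inherits $\alpha$ from the frame of which it is a part and increases $\beta$; an upper gap does the reverse.

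Each vertex will lie on the level of its home on its own side. Equivalently, the ends of $e_t$ lie on the two levels of the smallest frame with $t$ in its interior.

We put $e_t$ on a line $x=\xi_t+\sigma_ty$, and add auxiliary lines for $t=0$ and $t=k+1$, with $\xi_0=\sigma_0=0$. An interval $[i,j]$ has *width* $w=\xi_j-\xi_i$ and *spread* $\delta=\sigma_j-\sigma_i$. Its two lines are at horizontal distance $w+\delta y$ at height $y$. The parts of a frame with parameters $\alpha,\beta$ must satisfy:

- An upper gap has $\delta=-\alpha w$, and a lower gap has $\delta=\beta w$.
- A step has $w=1+a+b$ and $\delta=\beta b-\alpha a$, for some $a,b\ge0$.

At least one end of each part is interior to the frame. So the first condition makes the two lines of a gap meet on the level of its apex, and all crossed edges at a vertex agree on its position.

*Choosing the parameters.* Let $\varepsilon=1/d$. The *minimum width* of a unit interval is $1$. That of any other gap is $(1-\varepsilon)^{-1}$ times the sum of the minimum widths of its parts. Give the parts of $[0,k+1]$ their minimum widths, whose sum is at most $4(k+1)$.

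Proceed downward. Consider a lower gap $[i,j]$ with $j>i+1$; upper gaps are symmetric. Its width $W$ is at least its minimum width. Its spread is $\beta W$, where $\alpha,\beta$ are the parameters of the frame of which it is a part. Giving its parts their minimum widths leaves slack $S\ge\varepsilon W$.

Its first part is not a lower gap, because the lower end of $e_i$ has no further crossed edge before $e_j$. Some part is not an upper gap, because otherwise $e_i$ and $e_j$ would have the same two ends. So we can give any share of the slack to an upper gap or to the $a$ of a step, and the rest to a lower gap or to the $b$ of a step.

Let $W_U$ be the sum of the widths of the upper gaps among the parts and the values $a$. Define $W_L$ similarly from the lower gaps and the values $b$. The spreads add up correctly if the new lower parameter is
$$\beta'=\frac{\beta W+\alpha W_U}{W_L}.$$
As the share given to $W_L$ decreases from $S$ to $S/2$, this expression increases continuously by a factor of at least $1+\varepsilon/2$. We can therefore make $\beta'$ an integer power of $1+\varepsilon/2$.

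Since $\varepsilon W/2\le W_L<W$, we have $\beta<\beta'\le2(\alpha+\beta)/\varepsilon$. All parameters are thus powers of $1+\varepsilon/2$ between $1$ and $(4/\varepsilon)^d$. They determine $O(d^2\log d)$ distinct levels.

*Crossed edges.* Fix a height $y\in[0,1]$; negative heights are symmetric. List by index the crossed edges that reach this height, together with the auxiliary lines. Two consecutive ones bound a part of a frame whose upper level is at least $y$.

If that part is a step or a lower gap, their horizontal distance is at least $1$. If it is an upper gap, their distance is positive unless $y$ is the height of its apex. Hence crossed edges meet only at shared endpoints, and distinct vertices on the same side with the same home are at least $1$ apart. All $x$-coordinates lie between the auxiliary lines, and so in an interval $[0,L]$ with $L=O(n)$.

*Uncrossed edges.* The two half-edges from the apex of an upper gap to $\gamma$ cut off the upper vertices with feet interior to that gap. An edge between upper vertices therefore either joins two vertices with the same home, or joins a vertex to the apex of its home.

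An edge of the second kind lies in the triangle between the two edges of the gap, above its upper level. The interior of this triangle contains only other edges to the same apex.

Edges of the first kind are horizontal, and meet only vertices with the same home. By planarity of the original embedding, those of one home form a page, and none of them covers a vertex joined to the apex. Thus every nonhorizontal edge at a covered vertex leaves it downward.

Apply Lemma 6 to each such page, with heights scaled by a tiny common factor and measured from its level. Treat the lower pages symmetrically. By Lemma 4, the edges of each page no longer overlap or cross. For a small enough factor, they also avoid the edges leaving the vertices that they cover, and all previously disjoint edges remain disjoint.

Each level has been replaced by one copy of a fixed set of $O(n^{1/3})$ lines. Deleting the added vertices completes the drawing. ∎

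*Proof of Theorem 3.* Apply Lemma 14 to the tour of Lemma 13. With $d=O(\log^2 n)$, this uses $O(n^{1/3}\log^4 n\log\log n)$ lines. ∎

## 4 Conclusions and open problems

The worst-case number of lines for 3-connected cubic planar graphs with at most $n$ vertices is $\Theta(n^{1/3})$. In particular, the bounded-pathwidth variant of Eppstein's construction, for which no matching upper bound was given in [8], needs exactly $\Theta(\ell)$ lines. For all planar graphs of maximum degree three we have determined the exponent, but a polylogarithmic gap remains.

Can that gap be removed? Which other classes of planar graphs, for instance those of large girth, have laminar tours of polylogarithmic depth? The coordinates in Theorem 1 are superpolynomial in $n$; can the same number of lines be achieved on a grid of polynomial size?
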